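\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Mmax}{\mathfrak{M}_{\max}}
\newcommand{\Mmin}{\mathfrak{M}_{\min}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ran}{Ran}

\begin{document}

\title{Complemented masa-bimodules and operator synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak* closed masa-bimodules that are complemented in
$\cl B(H_1,H_2)$. They are those whose support lies in the Boolean
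algebra generated by the sets $\{(x,y) : f(x)=g(y)\}$, and they coincide
with the approximately $\fI$-injective masa-bimodules. All of them are
synthetic and have Kraus' property $S_\sigma$, which answers a question
of Eleftherakis and Todorov. We also extend the theorems of these authors
on Fubini products, intersections and unions of products from sets of
finite width to a class that contains the supports of all
$\fI$-decomposable masa-bimodules and is stable under finite
intersections and $\omega$-closed countable unions. On the way, we prove
an idempotent theorem for bounded pointwise limits of Schur multipliers.
\end{abstract}

\maketitle

\section{Introduction}

The problem of operator synthesis, which originates in W.B. Arveson's work
\cite{a}, is to decide when a weak* closed bimodule over a pair of maximal
abelian selfadjoint algebras (masas) is determined by its support. It
contains the problem of spectral synthesis from Harmonic Analysis
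\cite{lt}, and few general sufficient conditions are known. The principal
one is that the support have \emph{finite width}, that is, be defined by
finitely many inequalities $f(x)\le g(y)$ \cite{a}, \cite{st}, \cite{tod}.
G.K. Eleftherakis and I.G. Todorov \cite{et1}, \cite{et2} showed that such
sets behave well under unions and products, and that the corresponding
bimodules have J. Kraus' slice map property $S_\sigma$ \cite{kraus} and
preserve it under weak* closed sums. Their proofs approximate a bimodule by
ranges of \emph{Schur idempotents}, the weak* continuous bimodule
projections. This led them to the \emph{approximately $\fI$-injective}
masa-bimodules, which are decreasing intersections of ranges of uniformly
bounded Schur idempotents, and to the wider class of
\emph{$\fI$-decomposable} ones. In \cite{et2} they asked whether the former
have property $S_\sigma$, and whether the results of that paper hold for
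intersections of the latter.

An approximately $\fI$-injective masa-bimodule is the range of a bounded
projection, so behind these questions lies a more basic one: which weak*
closed masa-bimodules are complemented? Its commutative counterpart has a
classical answer. Let $G$ be a locally compact abelian group. By work of
H.P. Rosenthal \cite{ros}, J.E. Gilbert \cite{gil} and B.M. Schreiber
\cite{sch}, which rests on P.J. Cohen's idempotent theorem \cite{cohen}, a
weak* closed translation invariant subspace of $L^\infty(G)$ is
complemented if and only if its spectrum lies in the Boolean algebra
generated by the closed cosets of $\widehat G$, and the spectrum is then a
set of synthesis. A version for amenable groups was obtained in
\cite{fkls}.

For masa-bimodules, two cases have been settled. Projections of norm one
correspond to \emph{ternary} masa-bimodules \cite{solel}, whose supports
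are the \emph{ternary sets} $\{(x,y): f(x)=g(y)\}$ \cite{kt}. The weak*
continuous bimodule projections were recently described by C. Beke, M.K.
Goh, H. Hatami, S. Jaffe and D. Naylor \cite{bghjn}, who proved the
conjecture of A. Katavolos and V.I. Paulsen \cite{kp} that every Schur
idempotent is a signed sum of contractive ones. The range of a Schur
idempotent has an $\omega$-open support, so that synthesis is automatic for
it; a continuous masa is already not of this kind.

In this paper we solve the general problem. We show that a weak* closed
masa-bimodule $\cl U$ is complemented, as a Banach subspace, if and only if
its support belongs to the Boolean algebra generated by the ternary sets,
and that this happens if and only if
\begin{equation}\label{eq_form}
\cl U=\phi_1(\cl M_1)+\cdots+\phi_r(\cl M_r)
\end{equation}
for some Schur idempotents $\phi_i$ and ternary masa-bimodules $\cl M_i$.
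The complemented masa-bimodules turn out to be exactly the approximately
$\fI$-injective ones, and exactly those whose sum with every masa-bimodule
is closed. We also answer both questions from \cite{et2} in the
affirmative.

The classification cannot be deduced from \cite{bghjn} by passing to finite
submatrices: there is a compact set whose finite submatrices all have Schur
multiplier norm at most two, but which supports no complemented bimodule
with full support (Remark \ref{r_forest}). We use the norm reducing
induction of \cite{bghjn}, which is in turn related to that of B. Green and
T. Sanders \cite{gs}. In our setting the factorisation takes place in a
non-separable ultrapower and is not measurable. The new point is to carry
out the induction on measure-theoretic extensions of the space of columns,
and to control the columns that cannot be reduced through H.G. Kellerer's
duality theorem for marginal problems.

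The material is arranged as follows. Section \ref{s_prel} contains the
background. In Section \ref{s_lim} we describe the integer-valued pointwise
limits of bounded sequences of Schur multipliers (Theorem \ref{th_idem}),
and in Section \ref{s_comp} we prove the classification (Theorem
\ref{th_main}). In Section \ref{s_fub} we introduce \emph{block determined}
sets and prove a localisation principle for them, from which the Fubini
product and intersection formulas of \cite{et2} follow in a few lines and
in greater generality (Theorem \ref{th_tensor}). Section \ref{s_syn} treats
unions of products (Theorem \ref{th_syn}) and gives applications to Fourier
and Varopoulos algebras.

Our results concern the position of a bimodule inside $\cl B(H_1,H_2)$. We
do not know whether a weak* closed masa-bimodule that is merely isomorphic,
as a Banach space, to a C*-algebra must have the form (\ref{eq_form}).

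\section{Preliminaries}\label{s_prel}

We fix standard probability spaces $(X,\mu)$ and $(Y,\nu)$, set
$H_1=L^2(X,\mu)$ and $H_2=L^2(Y,\nu)$, and let $\cl D_1$ and $\cl D_2$ be
the algebras of multiplication operators $M_f$. Every masa on a separable
Hilbert space has this form. A \emph{masa-bimodule} is a weak* closed
subspace $\cl U\subseteq\cl B(H_1,H_2)$ with
$\cl D_2\cl U\cl D_1\subseteq\cl U$. The letters $K_1,K_2$ stand for
arbitrary Hilbert spaces, a bar over a space of operators denotes weak*
closure, and $\fu$ is a fixed free ultrafilter on $\bb N$.

A \emph{rectangle} is a product $\alpha\times\beta$ of Borel subsets of $X$
and $Y$. A set is \emph{marginally null} if it lies in
$(M\times Y)\cup(X\times N)$ for some null sets $M$ and $N$. Relations
between subsets of $X\times Y$ are understood up to marginally null sets,
and ``m.a.e.'' means ``outside a marginally null set''. Countable unions of
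rectangles are called \emph{$\omega$-open}, and their complements
\emph{$\omega$-closed}. The predual $\Gamma=H_1\hat\otimes H_2$ of
$\cl B(H_1,H_2)$, with the pairing
$\langle T,f\otimes g\rangle=\int (Tf)g\,d\nu$, is a space of functions
defined m.a.e. A norm convergent sequence in $\Gamma$ has a subsequence
that converges m.a.e. \cite{st}.

A \emph{Schur multiplier} is a function $w(x,y)=\sum_k u_k(x)v_k(y)$, where
$u:X\to\ell^2$ and $v:Y\to\ell^2$ are bounded Borel maps. The associated
\emph{Schur map} $\phi_w(T)=\sum_k M_{v_k}TM_{u_k}$ is the adjoint of
multiplication by $w$ on $\Gamma$ and leaves every masa-bimodule invariant.
Its norm and its completely bounded norm both equal the infimum of
$\sup\|u\|\sup\|v\|$ over all such representations. If $\chi_\theta$ is a
Schur multiplier, we call $\theta$ a \emph{Schur set} and write
$\phi_\theta$ for the corresponding \emph{Schur idempotent}. Schur sets form
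a Boolean algebra and are both $\omega$-open and $\omega$-closed; see
\cite{kp} for these facts. We put $\phi^\perp=\id-\phi$, and
$\tilde\phi=\phi\otimes\id$ on $\cl B(H_1\otimes K_1,H_2\otimes K_2)$.

For an $\omega$-closed set $\kappa$, let
\begin{align*}
\Mmax(\kappa)&=\{T:\phi_R(T)=0\text{ for each rectangle $R$ disjoint from }\kappa\},\\
\Mmin(\kappa)&=\{h\in\Gamma: h=0\text{ m.a.e. on }\kappa\}^\perp .
\end{align*}
The elements of $\Mmax(\kappa)$ are said to be \emph{supported on}
$\kappa$. It suffices to test this on any sequence of rectangles with union
$\kappa^c$ \cite{eks}. Hence
$\Mmax(\cap_n\kappa_n)=\cap_n\Mmax(\kappa_n)$, and
$\Mmax(\theta)=\ran\phi_\theta$ for a Schur set $\theta$. For every
masa-bimodule $\cl U$ there is a unique $\omega$-closed set $\kappa$, its
\emph{support}, with $\Mmin(\kappa)\subseteq\cl U\subseteq\Mmax(\kappa)$
\cite{eks}, \cite{st}. The set $\kappa$ is \emph{operator synthetic} if
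$\Mmin(\kappa)=\Mmax(\kappa)$.

A \emph{ternary set} has the form $\{f=g\}=\{(x,y):f(x)=g(y)\}$, where $f$
and $g$ are real Borel functions. If $f$ and $g$ can be chosen
integer-valued, we speak of a \emph{block set}. Both classes contain the
rectangles and are closed under finite intersections. A block set $\delta$
is a union of rectangles with pairwise disjoint sides, so it is a Schur set
and $\|\phi_\delta\|\le1$. The ternary set $\{f=g\}$ is the intersection of
the decreasing block sets $\{\lfloor 2^nf\rfloor=\lfloor 2^ng\rfloor\}$.
The \emph{ternary masa-bimodules}, those with
$\cl M\cl M^*\cl M\subseteq\cl M$, are the spaces $\Mmax(\tau)$ with $\tau$
ternary \cite{kt}. A set has \emph{finite width} if it is a finite
intersection of sets $\{(x,y):f(x)\le g(y)\}$. Finite unions of sets of
finite width are operator synthetic \cite[Corollary 4.2]{et1}.

Following \cite{et1}, a masa-bimodule $\cl V$ is \emph{approximately
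$\fI$-injective} if $\cl V=\cap_n\ran\phi_n$ for a uniformly bounded
sequence of Schur idempotents with decreasing ranges. It is
\emph{$\fI$-decomposable} if there are Schur idempotents $\phi_n,\psi_n$
such that $\sup_n\|\phi_n\|<\infty$,
$$\ran\psi_n\subseteq\cl V\subseteq\ran\phi_n+\ran\psi_n,\qquad n\in\bb N,$$
and $\cl V$ contains the weak* cluster points of every bounded sequence
$(T_n)$ with $T_n\in\ran\phi_n$. Taking $\psi_n=0$, we see that the first
property implies the second.

For weak* closed subspaces $\cl V\subseteq\cl B(H_1,H_2)$ and
$\cl U\subseteq\cl B(K_1,K_2)$, we write $\cl V\bar\otimes\cl U$ for the
weak* closure of the algebraic tensor product. The \emph{Fubini product} is
$$\cl F(\cl V,\cl U)=(\cl V\bar\otimes\cl B(K_1,K_2))\cap
(\cl B(H_1,H_2)\bar\otimes\cl U),$$
and $\cl V$ has \emph{property $S_\sigma$} if
$\cl F(\cl V,\cl U)=\cl V\bar\otimes\cl U$ for all $\cl U$. An operator
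lies in $\cl B(H_1,H_2)\bar\otimes\cl U$ precisely when all its slices by
weak* continuous functionals on $\cl B(H_1,H_2)$ lie in $\cl U$
\cite{kraus}.

We use three facts from \cite{kec}. Countably many Borel maps from a
standard Borel space into Polish spaces are continuous for a suitable
Polish topology generating the Borel structure. A Borel subset of a product
whose sections have at most $M$ points is the disjoint union of the graphs
of $M$ partial Borel functions (Lusin--Novikov). A Borel map has a
universally measurable right inverse on its range (Jankov--von Neumann).
Finally, we need the following result of Kellerer \cite{kel}; see also
\cite[Proposition 2.1]{bgms}.

\begin{theorem}\label{th_kel}
Let $(Z,\zeta)$ be a standard probability space and $B\subseteq Z^M$ be a
Borel set. If $\pi(B)=0$ for every probability measure $\pi$ on $Z^M$ whose
marginals all equal $\zeta$, then $B\cap(Z\setminus N)^M=\emptyset$ for
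some null set $N\subseteq Z$.
\end{theorem}

\section{Integer-valued limits of Schur multipliers}\label{s_lim}

This section is devoted to the following idempotent theorem.

\begin{theorem}\label{th_idem}
For every $\gamma>0$ there exists $L\in\bb N$ with the following property.
If $(w_n)$ is a sequence of Schur multipliers with $\|\phi_{w_n}\|\le\gamma$
that converges m.a.e. to an integer-valued function $a$, then $a$ is m.a.e.
equal to an integer combination of the characteristic functions of at most
$L$ ternary sets.
\end{theorem}

We first set up the induction. Until the proof of the theorem, $X$ is a
$\sigma$-compact metrisable space and $u_n$, $n\in\bb N$, are continuous
maps from $X$ into the unit ball of the real Hilbert space $\ell^2_{\bb R}$.
No constant will depend on these data, and equalities between sets and
functions are meant literally.

Let $(Z,\zeta)$ be a standard Borel space with a finite measure. For a
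uniformly bounded sequence $v=(v_n)$ of Borel maps $Z\to\ell^2_{\bb R}$, let
$q(v)\in L^\infty(Z,\zeta)$ be the weak* limit along $\fu$ of the functions
$\|v_n(\cdot)\|^2$. By Fatou's lemma, such a weak* limit dominates the
pointwise lower limit almost everywhere. If $(\Omega,\pi)$ is another such
space and $p:\Omega\to Z$ is a Borel map with $p_*\pi\ll\zeta$, then
$q(v\circ p)=q(v)\circ p$.

\begin{definition}
Let $\gamma\ge1$ and $k\ge0$ be integers and $0<\eps\le1/8$. A function
$a:X\times Z\to\bb Z$ is a \emph{$(\gamma,\eps,k)$-kernel} if there are
Borel maps $v_n:Z\to\ell^2_{\bb R}$ with $\|v_n(z)\|\le\gamma$ and
$q(v)\le k/16$, such that
\begin{equation}\label{eq_ker}
\limsup_n|\langle u_n(x),v_n(z)\rangle-a(x,z)|\le\eps,\qquad x\in X,\ z\in Z.
\end{equation}
It has \emph{complexity at most $L$} if, for some conull Borel set
$Z'\subseteq Z$, its restriction to $X\times Z'$ is an integer combination
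of the characteristic functions of at most $L$ ternary sets.
\end{definition}

Note that $|a|\le\gamma$. Give $Z$ a Polish topology for which all $v_n$
are continuous. Then each level set
$$\{a=b\}=\bigcup_N\bigcap_{n\ge N}
\{(x,z):|\langle u_n(x),v_n(z)\rangle-b|\le1/4\}$$
is $F_\sigma$. As $X$ is $\sigma$-compact, projection along $X$ preserves
$F_\sigma$ sets. Thus any condition on $(z_1,\dots,z_M)$ of the form ``for
some $x$, the tuple $(a(x,z_j))_{j=1}^M$ lies in a given set'' defines an
$F_\sigma$ subset of $Z^M$. Call $(z_1,\dots,z_M)$ an \emph{$M$-star} if
the columns $a(\cdot,z_j)$ are pairwise distinct and
$a(x,z_1)=\cdots=a(x,z_M)\neq0$ for some $x$. The $M$-stars form a Borel
set.

\begin{lemma}\label{l_sparse}
A $(\gamma,\eps,k)$-kernel without $M$-stars has complexity at most
$2\gamma M$.
\end{lemma}
\begin{proof}
Equality of columns is a $G_\delta$ equivalence relation on $Z$. By Baire's
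theorem, distinct classes have distinct closures. Let $(U_l)_{l\ge1}$ be a
base of $Z$ and let $g(z)=\sum 3^{-l}$, the sum being taken over those $l$
for which $U_l$ meets the class of $z$. Then $g(z)=g(z')$ if and only if
$a(\cdot,z)=a(\cdot,z')$. The saturations of the sets $U_l$ are analytic,
so $g$ is measurable. Choose a conull set $Z'$ that is a countable union of
compact sets on which $g$ is continuous. For $0<|b|\le\gamma$, the set
$$A_b=\{(x,g(z)):z\in Z',\ a(x,z)=b\}\subseteq X\times\bb R$$
is $\sigma$-compact, and its section at each $x$ has fewer than $M$ points.
Write it as the disjoint union of the graphs of partial Borel functions
$f_{b,1},\dots,f_{b,M}$, and extend these to $X$ by the value $-1$. On
$X\times Z'$ we have $a=\sum_{b,i}b\,\chi_{\{f_{b,i}=g\}}$.
\end{proof}

\begin{lemma}\label{l_ramsey}
Given $\gamma$ and $m$, there exists $M$ with the following property. For
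every $(\gamma,\eps,k)$-kernel $a$ and all $z_1,\dots,z_M\in Z$, there is a
set $J$ of $m$ indices such that, for each $x\in X$, all but at most
$48\gamma^2$ of the numbers $a(x,z_j)$, $j\in J$, are equal.
\end{lemma}
\begin{proof}
In the Hilbert space ultrapower of $\ell^2_{\bb R}$ along $\fu$, let
$u(x)=(u_n(x))_n$ and $e_j=(v_n(z_j))_n$. If $M$ is large, Ramsey's theorem
gives a set $J$ of $m$ indices and $t\in[-\gamma^2,\gamma^2]$ such that
$|\langle e_i,e_j\rangle-t|\le1/m$ for distinct $i,j\in J$. Let $e$ be the
mean of the vectors $e_j$, $j\in J$. Fix $x$ and put
$c_j=\langle u(x),e_j-e\rangle$, $j\in J$. Since $\sum c_j=0$,
\begin{align*}
\Big(\sum c_j^2\Big)^2
&=\Big\langle u(x),\sum c_je_j\Big\rangle^2
\le\sum_{i,j}c_ic_j(\langle e_i,e_j\rangle-t)\\
&\le 2\gamma^2\sum c_j^2+\frac1m\Big(\sum|c_j|\Big)^2\le3\gamma^2\sum c_j^2 .
\end{align*}
Hence $|c_j|\le1/4$ for all but at most $48\gamma^2$ indices. For these
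indices the integer $a(x,z_j)$ is within $3/8$ of $\langle u(x),e\rangle$,
which determines it.
\end{proof}

The splitting of a column into an average and a remainder in the next proof
is modelled on the key lemma of \cite{bghjn}.

\begin{proposition}\label{p_ind}
For all $\gamma$ and $k$ there exist $\eps(\gamma,k)\in(0,1/8]$ and
$L(\gamma,k)$ such that every $(\gamma,\eps(\gamma,k),k)$-kernel has
complexity at most $L(\gamma,k)$.
\end{proposition}
\begin{proof}
We argue by induction on $k$, for all $\gamma$ at once. If
$a(\cdot,z)\ne0$ then $\liminf\|v_n(z)\|\ge7/8$. Hence, for $k=0$, almost
every column vanishes.

Let $k\ge1$. Put $\eps'=\eps(2\gamma,k-1)$, $\eps=\eps'/3$ and
$d=48\gamma^2$. Fix an integer $m\ge2\gamma d/\eps$, and let $M$ be given
by Lemma \ref{l_ramsey}. Let $a$ be a $(\gamma,\eps,k)$-kernel on
$X\times Z$.

Call a Borel set $B\subseteq Z$ \emph{reducible} if there are a standard
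finite measure space $(\Omega,\pi)$, a Borel map $p:\Omega\to Z$ with
$p_*\pi$ equivalent to $\zeta|_B$, and $(2\gamma,\eps',k-1)$-kernels
$a',a''$ on $X\times\Omega$ such that
$$a(x,p(\omega))=a'(x,\omega)+a''(x,\omega),\qquad x\in X,\ \omega\in\Omega.$$
A countable union of reducible sets is reducible: take the disjoint union
of the spaces $\Omega$, with suitably scaled measures. This is possible
because all kernels are defined through the same maps $u_n$. Let $Z_1$ be a
reducible set of maximal measure, and let $Z_2=Z\setminus Z_1$.

Take $\Omega,\pi,p,a',a''$ corresponding to $Z_1$. By the inductive
assumption, there is a conull Borel set $\Omega'\subseteq\Omega$ such that
$a'+a''$ is, on $X\times\Omega'$, an integer combination of the
characteristic functions of at most $2L(2\gamma,k-1)$ ternary sets. The
analytic set $p(\Omega')$ contains almost all of $Z_1$. Hence there is a
Borel map $s$ into $\Omega'$, defined on a conull Borel subset of $Z_1$,
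with $p(s(z))=z$. Substituting $\omega=s(z)$, we see that
$a|_{X\times Z_1}$ has complexity at most $2L(2\gamma,k-1)$.

We claim that there are no $M$-stars in $Z_2$ once a null set is removed.
Suppose otherwise. By Theorem \ref{th_kel}, the $M$-stars in $Z_2$ carry a
non-zero finite measure with absolutely continuous marginals. Let
$\Sigma\subseteq Z_2^m$ be the Borel set of those $m$-stars
$\omega=(z_1,\dots,z_m)$ for which, at each $x$, all but at most $d$ of the
numbers $a(x,z_j)$ are equal. Lemma \ref{l_ramsey} shows that, after
restricting our measure to a set on which one choice of $J$ works and
projecting it, we obtain a non-zero finite measure $\pi$ on $\Sigma$ with
absolutely continuous marginals.

For $\omega\in\Sigma$, let $a'(x,\omega)$ be the majority value of the
numbers $a(x,z_j)$; it is well defined since $m>2d$. Put
$$v_n'(\omega)=\frac1m\sum_{j=1}^mv_n(z_j),\qquad
v_n^j(\omega)=v_n(z_j)-v_n'(\omega),$$
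and $a^j(x,\omega)=a(x,z_j)-a'(x,\omega)$. The value $a'(x,\omega)$ differs
from the mean of the $a(x,z_j)$ by at most $2\gamma d/m\le\eps$. Therefore
$(a',v')$ satisfies (\ref{eq_ker}) with $2\eps$ in place of $\eps$, and
$(a^j,v^j)$ satisfies it with $3\eps=\eps'$. All these vectors have norm at
most $2\gamma$, and
\begin{equation}\label{eq_pyth}
\frac1m\sum_{j}\|v_n(z_j)\|^2=\|v_n'(\omega)\|^2+\frac1m\sum_{j}\|v_n^j(\omega)\|^2 .
\end{equation}
Since $\omega$ is a star, $a'(\cdot,\omega)\neq0$, and so
$\liminf\|v'_n(\omega)\|\ge1/2$. Since its columns are distinct,
$\liminf\|v_n(z_i)-v_n(z_j)\|\ge1/2$ for $i\ne j$. The last term in
(\ref{eq_pyth}) equals $\frac1{2m^2}\sum_{i,j}\|v_n(z_i)-v_n(z_j)\|^2$.
Thus both terms on the right have lower limit at least $1/16$.

Now take weak* limits along $\fu$ in $L^\infty(\Sigma,\pi)$. The left hand
side of (\ref{eq_pyth}) has limit at most $k/16$, because the marginals of
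$\pi$ are absolutely continuous. It follows that
$$q(v')\le\frac{k-1}{16}\quad\text{and}\quad
\frac1m\sum_jq(v^j)\le\frac{k-1}{16}.$$
For some $j$, therefore, $q(v^j)\le(k-1)/16$ on a Borel set
$\Sigma'\subseteq\Sigma$ of positive measure. On $X\times\Sigma'$, both
$a'$ and $a^j$ are $(2\gamma,\eps',k-1)$-kernels. The map
$\omega\mapsto z_j$ on $\Sigma'$ now exhibits a reducible subset of $Z_2$
of positive measure. This contradicts the choice of $Z_1$ and proves the
claim.

By Lemma \ref{l_sparse}, $a|_{X\times Z_2}$ has complexity at most
$2\gamma M$. A ternary subset of $X\times Z_i$ is also a ternary subset of
$X\times Z$, so we may take $\eps(\gamma,k)=\eps$ and
$L(\gamma,k)=2L(2\gamma,k-1)+2\gamma M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_idem}]
Replace $\gamma$ by a larger integer and write
${\rm Re}\,w_n(x,y)=\langle u_n(x),v_n(y)\rangle$, where $u_n$ and $v_n$
are Borel maps into $\ell^2_{\bb R}$ with $\|u_n(x)\|\le1$ and
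$\|v_n(y)\|\le\gamma$. After discarding null sets, we may assume that the
convergence holds everywhere and, by Lusin's theorem, that $X$ is a
topological disjoint union of countably many compact metrisable spaces on
which all $u_n$ are continuous. Then $a$ is a
$(\gamma,\eps,16\gamma^2)$-kernel for every $\eps\in(0,1/8]$, and
Proposition \ref{p_ind} applies.
\end{proof}

\section{Complementation and ternary sets}\label{s_comp}

The aim of this section is Theorem \ref{th_main}. The first two lemmas
describe the $\omega$-closed members of the Boolean algebra generated by
the ternary sets; they take the place of the description of the closed
coset ring in \cite{gil} and \cite{sch}. The next two provide the
multipliers to which Theorem \ref{th_idem} will be applied.

\begin{lemma}\label{l_closure}
Let $\tau,\tau_1,\dots,\tau_l$ be ternary sets. There exist block sets
$\delta_1,\dots,\delta_l$ such that $\tau\cap\delta_j\subseteq\tau_j$ for
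each $j$, and every $\omega$-closed set containing
$\tau\setminus\cup_j\tau_j$ also contains $\tau\setminus\cup_j\delta_j$.
\end{lemma}
\begin{proof}
Write $\tau=\{f=g\}$ and $\tau_j=\{f_j=g_j\}$. For each $j$, choose Borel
functions $h_{j,n}:\bb R\to\bb R$, $n\ge1$, for which the set
$$X_j=\bigcup_n\{x:f_j(x)=h_{j,n}(f(x))\}$$
has the largest possible measure. Let $a_j(x)$ be the least $n$ with
$f_j(x)=h_{j,n}(f(x))$, and $0$ if there is none. Let $b_j(y)$ be the least
$n$ with $g_j(y)=h_{j,n}(g(y))$, and $-1$ if there is none. For the block
set $\delta_j=\{a_j=b_j\}$ we have
$\tau\cap\delta_j=\tau\cap\tau_j\cap(X_j\times Y)$.

Let $\kappa$ be an $\omega$-closed set containing
$\tau\setminus\cup_j\tau_j$. The complement of
$\kappa\cup\delta_1\cup\cdots\cup\delta_l$ is a countable union of
rectangles. It suffices to show that, for each such rectangle
$R=\alpha\times\beta$, the set $R\cap\tau$ is marginally null. After
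removing null sets from $\alpha$ and $\beta$, we may assume that every
point of $R\cap\tau$ lies in some $\tau_j$ and in no $\delta_j$.

Put $\alpha_0=\{x\in\alpha:f(x)\in g(\beta)\}$. By the Jankov--von Neumann
theorem, there is a Borel map $s:\bb R\to Y$ such that
$(x,s(f(x)))\in R\cap\tau$ for almost all $x\in\alpha_0$. For each such $x$
there is an index $j$ with
$$f_j(x)=(g_j\circ s)(f(x))\quad\text{and}\quad x\notin X_j .$$
By the maximality of $\mu(X_j)$, the set $\alpha_0$ is null. Since
$R\cap\tau\subseteq\alpha_0\times Y$, we are done.
\end{proof}

\begin{lemma}\label{l_sum}
Let $\tau_i$ be ternary sets and $\theta_i$ be Schur sets, $i=1,\dots,r$,
and let $\kappa=\cup_i(\tau_i\cap\theta_i)$. Then
$\Mmax(\kappa)=\sum_i\phi_{\theta_i}(\Mmax(\tau_i))$, and this space is
approximately $\fI$-injective.
\end{lemma}
\begin{proof}
Let $(\delta_{i,n})_n$ be block sets decreasing to $\tau_i$, and let
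$\psi_{i,n}$ be the Schur idempotent of $\delta_{i,n}\cap\theta_i$. The
Schur sets $\cup_i(\delta_{i,n}\cap\theta_i)$ decrease to $\kappa$, and
their idempotents $\id-\psi_{1,n}^\perp\cdots\psi_{r,n}^\perp$ are
uniformly bounded. This proves the second assertion.

Let $P_i$ be the point-weak* limit of $(\psi_{i,n})_n$ along $\fu$. Its
range is contained in
$\Mmax(\tau_i\cap\theta_i)=\phi_{\theta_i}(\Mmax(\tau_i))$, a subspace of
$\Mmax(\kappa)$. If $T\in\Mmax(\kappa)$ then
$\psi_{1,n_1}^\perp\cdots\psi_{r,n_r}^\perp(T)=0$ for all $n_1,\dots,n_r$.
Take the limit first in $n_r$, then in $n_{r-1}$, and so on. Since Schur
maps are weak* continuous, we obtain $P_1^\perp\cdots P_r^\perp(T)=0$.
Hence $T=\sum_iP_i(P_{i+1}^\perp\cdots P_r^\perp(T))$.
\end{proof}

Let $\cl U$ be a masa-bimodule with support $\kappa$, and let $\cl N$ be
the union of the spaces $\ran\phi_O$, where $O$ runs over the finite unions
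of rectangles disjoint from $\kappa$. Then $\cl N$ is a linear space and
$\cl D_2\cl N\cl D_1\subseteq\cl N$. We define
$$c(\cl U)=\sup\{\|T\|:T\in\cl U,\ A\in\cl N,\ \|T+A\|\le1\}\in[0,\infty].$$

\begin{lemma}\label{l_angle}
(i) If $P$ is a bounded projection onto $\cl U$, then $c(\cl U)\le\|P\|$.

(ii) If $\cl U+\cl V$ is norm closed for every masa-bimodule $\cl V$, then
$c(\cl U)<\infty$.
\end{lemma}
\begin{proof}
(i) We use the standard averaging argument. Let $P'(T)$ be the weak* mean
of $V^*P(VTU)U^*$, taken with respect to an invariant mean on the abelian
group of pairs of unitaries $(U,V)\in\cl D_1\times\cl D_2$. Then $P'$ is a
bimodule projection onto $\cl U$ and $\|P'\|\le\|P\|$. If $R$ is a
rectangle disjoint from $\kappa$ then $P'\phi_R=\phi_RP'=0$. Thus
$P'(T+A)=T$ for $T\in\cl U$ and $A\in\cl N$.

(ii) For a rectangle $Q$, let
$$c(Q)=\sup\{\|\phi_Q(T)\|:T\in\cl U,\ A\in\cl N,\ \|\phi_Q(T+A)\|\le1\}.$$
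This quantity is subadditive under finite partitions into rectangles. If
one side of $Q$ is a singleton then $c(Q)\le1$, because $Q\setminus O$ is
then a rectangle and $\phi_Q(T)=\phi_{Q\setminus O}(T+A)$ for
$A\in\ran\phi_O$.

Suppose that $Q=\alpha\times\beta$ has $c(Q)=\infty$, and let $N\in\bb N$.
Choose $T\in\cl U$ and $A\in\cl N$ with
$\|\phi_Q(T)\|>N\|\phi_Q(T+A)\|$. Using refining sequences of finite
partitions of $\alpha$ and $\beta$ that separate points, we find decreasing
rectangles $\alpha_l\times\beta_l\subseteq Q$ on which $c$ is infinite,
such that $\cap_l\alpha_l$ and $\cap_l\beta_l$ have at most one point each.
Removing these points keeps $c$ infinite, so we may assume that both
intersections are empty. Put
$R=(\alpha\setminus\alpha_l)\times(\beta\setminus\beta_l)$. For large $l$,
$$\|\phi_R(T)\|>N\|\phi_Q(T+A)\|\ge N\|\phi_R(T+A)\|.$$
We can now repeat the argument inside $\alpha_l\times\beta_l$.

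Thus, if $c(\cl U)=\infty$, there are rectangles $R_N$ with pairwise
disjoint sides, finite unions of rectangles $O_N\subseteq R_N$ disjoint
from $\kappa$, and operators $T_N\in\cl U$ and $A_N\in\ran\phi_{O_N}$ with
$\|T_N\|>N\|T_N+A_N\|$. Let $\cl V$ be the masa-bimodule of all bounded
direct sums $\oplus_NB_N$ with $B_N\in\ran\phi_{O_N}$. Then
$\cl U\cap\cl V=\{0\}$, and the projection of $\cl U+\cl V$ onto $\cl U$
along $\cl V$ is unbounded. By the closed graph theorem, $\cl U+\cl V$ is
not norm closed.
\end{proof}

\begin{lemma}\label{l_mult}
If $c=c(\cl U)<\infty$, then $\chi_\kappa$ is the m.a.e. limit of a
sequence of Schur multipliers $w_n$ with $\|\phi_{w_n}\|\le8c$.
\end{lemma}
\begin{proof}
Let $T\in\cl U$ and $A\in\cl N$, and let $m$ be the norm of the bilinear
form $(f,g)\mapsto\langle T+A,f\otimes g\rangle$ on
$L^\infty(X)\times L^\infty(Y)$. This form is separately weak* continuous.
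By Grothendieck's inequality for such forms \cite[Proposition 2.3]{haa},
there are non-negative unit vectors $\xi_0\in H_1$ and $\eta_0\in H_2$ with
$$|\langle T+A,f\otimes g\rangle|\le2m\|f\xi_0\|_2\|g\eta_0\|_2 .$$
Put $\xi=\xi_0+1$ and $\eta=\eta_0+1$. Then
$\|M_{1/\eta}(T+A)M_{1/\xi}\|\le2m$, and hence
$\|M_{1/\eta}TM_{1/\xi}\|\le2cm$. Therefore
\begin{equation}\label{eq_hb}
|\langle T,1\otimes1\rangle|
=|\langle M_{1/\eta}TM_{1/\xi},\xi\otimes\eta\rangle|\le8cm .
\end{equation}

Let $\cl C$ be the convex hull of the functions $8c\,f\otimes g$ with
$\|f\|_\infty,\|g\|_\infty\le1$. Choose finite unions of rectangles $O_n$
increasing to $\kappa^c$. The dual of
$(\Gamma/\cl U_\perp)\oplus\chi_{O_n}\Gamma$ is
$\cl U\oplus\ran\phi_{O_n}$. By (\ref{eq_hb}) and the Hahn--Banach theorem,
the point $(1+\cl U_\perp,0)$ lies in the closure of the set
$\{(w+\cl U_\perp,\chi_{O_n}w):w\in\cl C\}$. We thus find $w_n\in\cl C$ and
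$h_n\in\cl U_\perp$ such that $w_n-1-h_n\to0$ and $\chi_{O_n}w_n\to0$ in
$\Gamma$. Along a subsequence, both limits hold m.a.e. Since
$\Mmin(\kappa)\subseteq\cl U$, each $h_n$ vanishes m.a.e. on $\kappa$, and
the conclusion follows.
\end{proof}

We can now prove the classification. The implication (v)$\Rightarrow$(ii)
is known from \cite[Corollary 3.4]{et1}.

\begin{theorem}\label{th_main}
Let $\cl U\subseteq\cl B(H_1,H_2)$ be a masa-bimodule with support
$\kappa$. The following are equivalent:

(i) \ \ there is a bounded linear projection from $\cl B(H_1,H_2)$ onto
$\cl U$;

(ii) \ $\cl U+\cl V$ is norm closed for every masa-bimodule $\cl V$;

(iii) $\kappa$ belongs to the Boolean algebra generated by the ternary
sets;

(iv) \ $\cl U=\phi_1(\cl M_1)+\cdots+\phi_r(\cl M_r)$ for some Schur
idempotents $\phi_i$ and ternary masa-bimodules $\cl M_i$;

(v) \ \ $\cl U$ is approximately $\fI$-injective;

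(vi) \ $\cl U$ is the space of fixed points of a power bounded Schur map.

\noindent If these conditions hold, then $\kappa$ is a finite union of sets
of finite width, and $\cl U=\Mmin(\kappa)=\Mmax(\kappa)$. Moreover, $r$ and
the norms $\|\phi_i\|$ in (iv) can be bounded in terms of the norm of the
projection in (i) alone.
\end{theorem}
\begin{proof}
Each of (i) and (ii) implies (iii), by Lemmas \ref{l_angle} and
\ref{l_mult} and Theorem \ref{th_idem}. In case (i), the number $L$ of
ternary sets needed to generate $\kappa$ depends only on the norm of the
projection.

(iii)$\Rightarrow$(iv) If $\kappa$ is generated by $L$ ternary sets, it is
a union of at most $2^L$ sets $\tau\setminus(\tau_1\cup\cdots\cup\tau_l)$,
where $l\le L$ and all sets involved are ternary. As $\kappa$ is
$\omega$-closed, Lemma \ref{l_closure} allows us to replace each of them by
$\tau\cap\theta$, where $\theta=(\delta_1\cup\cdots\cup\delta_l)^c$. Here
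$\theta$ is a Schur set with $\|\phi_\theta\|\le2^L$. The complement of a
block set $\{f=g\}$, with $f$ and $g$ integer-valued, is
$\{f\le g-1\}\cup\{-f\le-g-1\}$. Hence $\kappa$ is a finite union of sets
of finite width and is operator synthetic. Thus $\cl U=\Mmax(\kappa)$, and
Lemma \ref{l_sum} gives (iv). This also proves the final statements.

(iv)$\Rightarrow$(v) follows from Lemma \ref{l_sum}.

(v)$\Rightarrow$(vi) Write $\cl U=\cap_n\ran\phi_n$ as in the definition,
and put $\phi=\sum_{n\ge1}2^{-n}\phi_n$. Since
$\phi_m\phi_n=\phi_{\max(m,n)}$, we have $\phi^k=\sum_nt_{k,n}\phi_n$,
where $t_{k,n}\ge0$, $\sum_nt_{k,n}=1$ and $\lim_kt_{k,n}=0$ for each $n$.
So $\phi$ is power bounded, and it fixes $\cl U$ pointwise. If $\phi(T)=T$,
then $\phi_m^\perp(T)=\sum_{n<m}t_{k,n}\phi_m^\perp\phi_n(T)$ for all $k$
and $m$. Letting $k\to\infty$ gives $T\in\cl U$.

(vi)$\Rightarrow$(i), (ii) Let $\phi$ be the given map and $P$ be the
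point-weak* limit of $\frac1n\sum_{k=1}^n\phi^k$ along $\fu$. Then $P$ is a
bounded projection onto $\cl U$ that leaves every masa-bimodule $\cl V$
invariant. Hence $\cl U+\cl V=\{T:T-P(T)\in\cl V\}$ is norm closed.
\end{proof}

\begin{corollary}\label{c_ssigma}
Every complemented masa-bimodule, and in particular every approximately
$\fI$-injective one, is reflexive and has property $S_\sigma$.
\end{corollary}
\begin{proof}
Such a bimodule equals $\Mmax(\kappa)$, so it is reflexive. It also equals
$\Mmin(\kappa)$, so it is the weak* closed span of finitely many
masa-bimodules of finite width. These spans have property $S_\sigma$ by
\cite[Corollary 3.11]{et2}, or by Theorem \ref{th_tensor} below.
\end{proof}

\begin{remark}\label{r_forest}
{\rm
The conditions of Theorem \ref{th_main} cannot be tested on finite
submatrices. Let $X=Y=SU(2)$ with Haar measure, and let $E\subseteq SU(2)$
be a Cantor set that freely generates a free group \cite{myc}. The compact
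set $\kappa=\{(x,y):yx^{-1}\in E\}$, viewed as a bipartite graph, has no
cycles. Each finite submatrix of $\chi_\kappa$ is therefore the sum of a
matrix with at most one $1$ in each row and a matrix with at most one $1$
in each column, and has Schur multiplier norm at most $2$.

Let $\pi$ be the law of $(x,ex)$, where $x$ has Haar distribution and $e$
is independent of $x$ with a continuous distribution on $E$. Both marginals
of $\pi$ are Haar measure. Since $\kappa$ has no $4$-cycles, each point of
a ternary set $\tau\subseteq\kappa$ is the only point of $\tau$ in its row
or the only one in its column. Hence $\pi(\tau)=0$, and $\kappa$ is not a
countable union of ternary sets. By Theorem \ref{th_main} and its proof, no
masa-bimodule with support $\kappa$ is complemented.
}
\end{remark}

\section{Fubini products, intersections and spans}\label{s_fub}

We turn to the second question from \cite{et2}. The idempotents in the
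definition of an $\fI$-decomposable bimodule need not be nested, so Theorem
\ref{th_main} does not apply to them directly. We isolate instead a
property of the support which passes to intersections and unions.

\begin{definition}
Let $\kappa$ be $\omega$-closed. A sequence $(\delta_n)$ of block sets
\emph{approaches} $\kappa$ if $\|\chi_{\delta_n}h\|_\Gamma\to0$ for every
$h\in\Mmax(\kappa)_\perp$. The set $\kappa$ is \emph{block determined} if,
for every non-zero $A\in\Mmax(\kappa)$, there is a sequence $(\delta_n)$
approaching $\kappa$ such that $\phi_{\delta_n}(A)$ does not tend to zero
in the weak* topology.
\end{definition}

If $(\delta_n)$ approaches $\kappa$, then any sequence of block sets
$\delta_n'\subseteq\delta_n$ approaches every $\omega$-closed set
containing $\kappa$. In the next lemma we use the theorem of \cite{bghjn}:
if $\|\phi_\theta\|\le\gamma$, then $\chi_\theta$ is a signed sum of the
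characteristic functions of at most $L$ block sets, where $L$ depends only
on $\gamma$. Related estimates appear in \cite[Section 3]{elt}.

\begin{lemma}\label{l_dom}
Let $\theta$ be a Schur set with $\|\phi_\theta\|\le\gamma$, and let $L$ be
as above. For all $A\in\cl B(H_1,H_2)$ and $h\in\Gamma$ there is a block
set $\delta\subseteq\theta$ with
$|\langle\phi_\delta(A),h\rangle|\ge8^{-L}|\langle\phi_\theta(A),h\rangle|$.
\end{lemma}
\begin{proof}
The set $\theta$ is a disjoint union of at most $2^L$ sets
$\theta'=\delta_0\setminus(\delta_1\cup\cdots\cup\delta_l)$, where $l\le L$
and the $\delta_j$ are block sets. Write $\delta_j=\{f_j=g_j\}$ with $f_j$
and $g_j$ integer-valued. Let $F_1,\dots,F_l$ be independent uniformly
distributed random subsets of $\bb Z$, and put
$R_j=f_j^{-1}(F_j)\times g_j^{-1}(\bb Z\setminus F_j)$. Then $R_j$ is
disjoint from $\delta_j$. Testing on functions supported on the rectangles
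$f_j^{-1}(m)\times g_j^{-1}(n)$, we see that
$\phi_{\delta_j}^\perp=4\,\bb E\,\phi_{R_j}$ in the point-weak* sense.
Hence
$$\langle\phi_{\theta'}(A),h\rangle=4^l\,\bb E\,
\langle\phi_{\delta_0\cap R_1\cap\cdots\cap R_l}(A),h\rangle ,$$
and each $\delta_0\cap R_1\cap\cdots\cap R_l$ is a block set contained in
$\theta$.
\end{proof}

\begin{proposition}\label{p_class}
(i) \ \ The support of an $\fI$-decomposable masa-bimodule is block
determined. In particular, ternary sets are block determined.

(ii) \ Finite intersections of block determined sets are block determined.

(iii) An $\omega$-closed countable union of block determined sets is block
determined.
\end{proposition}
\begin{proof}
(i) Let $\cl V$ be $\fI$-decomposable with support $\kappa$, and let
$\theta_n$ and $o_n$ be the Schur sets of the idempotents $\phi_n$ and
$\psi_n$ in the definition. Then
$o_n\subseteq\kappa\subseteq\theta_n\cup o_n$. We have
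$\|\chi_{\theta_n}h\|_\Gamma\to0$ for each $h\in\cl V_\perp$, since
otherwise some bounded sequence $T_n\in\ran\phi_n$ would have a weak*
cluster point that does not annihilate $h$. Consequently, any sequence of
block sets $\delta_n\subseteq\theta_n$ approaches $\kappa$.

Let $0\ne A\in\Mmax(\kappa)$. If $\phi_R(A)\ne0$ for some rectangle
$R\subseteq\kappa$, take $\delta_n=R$ for all $n$. Otherwise
$\psi_n(A)=0$, because $o_n$ is $\omega$-open, and so $A=\phi_n(A)$ for all
$n$. Choose $h$ with $\langle A,h\rangle=1$. Lemma \ref{l_dom} gives block
sets $\delta_n\subseteq\theta_n$ for which
$|\langle\phi_{\delta_n}(A),h\rangle|$ is bounded away from zero.

(ii) Let $0\neq A\in\Mmax(\kappa_1\cap\kappa_2)$. Choose $(\delta_n)$
approaching $\kappa_1$ such that $\phi_{\delta_n}(A)$ converges weak* to an
operator $A'\ne0$. Since $A'\in\Mmax(\kappa_2)$, there are $(\delta'_m)$
approaching $\kappa_2$ and $h\in\Gamma$ with
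$|\langle\phi_{\delta_m'}(A'),h\rangle|>1$ for all $m$. Choose $n_m\ge m$
such that $|\langle\phi_{\delta_m'\cap\delta_{n_m}}(A),h\rangle|>1$. The
sequence $(\delta_m'\cap\delta_{n_m})$ approaches both $\kappa_1$ and
$\kappa_2$. It therefore approaches $\kappa_1\cap\kappa_2$, because
$\Mmax(\kappa_1)_\perp+\Mmax(\kappa_2)_\perp$ is dense in
$\Mmax(\kappa_1\cap\kappa_2)_\perp$.

(iii) We use the category argument familiar from the theory of Ditkin sets.
Let $\kappa=\cup_i\kappa_i$ and $0\ne A\in\Mmax(\kappa)$. After discarding
null sets, we may give $X$ and $Y$ Polish topologies in which $\kappa$ and
all $\kappa_i$ are closed, and assume that $\kappa=\cup_i\kappa_i$
literally. Let $C$ be the complement of the union of all open rectangles
$R$ with $\phi_R(A)=0$. Then $A$ is supported on $C$, so $C$ is a non-empty
closed subset of $\kappa$. By Baire's theorem, there are an open rectangle
$R$ and an index $i$ with $\emptyset\ne R\cap C\subseteq\kappa_i$. Thus
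$0\ne\phi_R(A)\in\Mmax(\kappa_i)$. If $(\delta_n)$ is a sequence
corresponding to $\kappa_i$ and $\phi_R(A)$, then $(\delta_n\cap R)$ has
the required properties for $\kappa$ and $A$.
\end{proof}

The set $\{f\le g\}$ is the union of a ternary set and an $\omega$-open
set, so sets of finite width are block determined. If
$\cl V_1,\dots,\cl V_n$ have supports $\kappa_1,\dots,\kappa_n$, then
$\cap_i\cl V_i$ lies between $\Mmin(\cap_i\kappa_i)$ and
$\Mmax(\cap_i\kappa_i)$. Hence every finite intersection of
$\fI$-decomposable masa-bimodules has a block determined support.

\begin{lemma}\label{l_key}
Suppose that $(\delta_n)$ approaches $\kappa$. Let
$\cl U\subseteq\cl B(K_1,K_2)$ be a weak* closed subspace,
$T\in\cl B(H_1,H_2)\bar\otimes\cl U$, and $\omega$ be a weak* continuous
functional annihilating $\Mmin(\kappa)\bar\otimes\cl U$. Then
$\omega(\tilde\phi_{\delta_n}(T))\to0$.
\end{lemma}
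\begin{proof}
Assume that $\|T\|\le1$. Replacing $K_i$, $\cl U$ and $T$ by their
countable ampliations, we may suppose that $\omega(B)=(B\xi,\eta)$, where
$\xi\in L^2(X;K_1)$ and $\eta\in L^2(Y;K_2)$ have separable ranges. Write
$\kappa^c=\cup_kR_k$ with $R_k=\alpha_k\times\beta_k$. For $U\in\cl U$, the
function $(U\xi(x),\eta(y))$ belongs to $\Mmin(\kappa)_\perp$ and so
vanishes m.a.e. on $\kappa$. By separability, after discarding null sets we
have
\begin{equation}\label{eq_van}
(U\xi(x),\eta(y))=0\quad\text{for all }U\in\cl U
\text{ and all }(x,y)\notin\cup_kR_k .
\end{equation}
Regard $X$ and $Y$ as Borel subsets of the Cantor space. By Lusin's
theorem, there are compact sets $X_0\subseteq X$ and $Y_0\subseteq Y$, of
measure as close to one as we wish, on which $\xi$, $\eta$ and all
$\chi_{\alpha_k}$, $\chi_{\beta_k}$ are continuous. Since the maps
$\tilde\phi_{\delta_n}$ are contractive, it suffices to prove that
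$(\tilde\phi_{\delta_n}(T)\xi,\eta)\to0$ when $\xi$ and $\eta$ are replaced
by $\chi_{X_0}\xi$ and $\chi_{Y_0}\eta$.

For probability measures $p$ on $X_0$ and $q$ on $Y_0$, view $\xi$ and
$\eta$ as vectors in $L^2(p)\otimes K_1$ and $L^2(q)\otimes K_2$, and put
$$N(p,q)=\sup\{|(B\xi,\eta)|:
B\in\cl B(L^2(p),L^2(q))\bar\otimes\cl U,\ \|B\|\le1\}.$$
This function is continuous for the weak* topologies on measures. Indeed,
if $\xi$ and $\eta$ take constant values $\xi_i$ and $\eta_j$ on the
members of finite clopen partitions $(a_i)$ and $(b_j)$, then
$$N(p,q)=\sup\Big|\sum_{i,j}\sqrt{p(a_i)q(b_j)}\,(U_{ji}\xi_i,\eta_j)\Big|,$$
where $(U_{ji})$ runs over the contractive matrices with entries in
$\cl U$. This is a supremum of equicontinuous functions, and the general
case follows by uniform approximation of $\xi$ and $\eta$.

By (\ref{eq_van}), $N(p,q)=0$ whenever $p(\alpha_k)q(\beta_k)=0$ for all
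$k$. Given $\eps>0$, compactness therefore yields $m\in\bb N$ such that
$$N(p,q)\le\eps+m\sum_{k=1}^m\sqrt{p(\alpha_k)q(\beta_k)}
\quad\text{for all }p,q.$$
Let $\delta$ be a block set, and write
$\delta\cap(X_0\times Y_0)=\cup_l\,a_l\times b_l$, where the rectangles
have pairwise disjoint sides of positive measure. Let $p_l$ and $q_l$ be
the normalised restrictions of $\mu$ and $\nu$ to $a_l$ and $b_l$. Then
\begin{align*}
|(\tilde\phi_\delta(T)\xi,\eta)|
&\le\sum_l\sqrt{\mu(a_l)\nu(b_l)}\,N(p_l,q_l)\\
&\le\eps+m\sum_{k=1}^m\sum_l\sqrt{\mu(a_l\cap\alpha_k)\nu(b_l\cap\beta_k)}
\le\eps+m\sum_{k=1}^m\|\chi_\delta\chi_{R_k}\|_\Gamma .
\end{align*}
Since $\chi_{R_k}\in\Mmax(\kappa)_\perp$, the last sum tends to zero along
$(\delta_n)$.
\end{proof}

The following localisation principle yields all the remaining results on
block determined sets. For $I\subseteq\{1,\dots,r\}$ we write
$\kappa_I=\cap_{i\in I}\kappa_i$, with $\kappa_\emptyset=X\times Y$.

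\begin{proposition}\label{p_loc}
Let $\kappa_1,\dots,\kappa_r$ be block determined, and let $\cl W$ be a
weak* closed subspace of $\cl B(H_1\otimes K_1,H_2\otimes K_2)$ that is
invariant under $\tilde\phi_Q$ for all rectangles $Q$. Let $T$ be an
operator. Suppose that, for every $I\subseteq\{1,\dots,r\}$ and every
rectangle $R$ disjoint from $\cup_{i\notin I}\kappa_i$, one of the
following holds:

(a) $\tilde\phi_R(T)\in\cl W$;

(b) there is a weak* closed subspace $\cl U$ such that
$\tilde\phi_R(T)\in\cl B(H_1,H_2)\bar\otimes\cl U$ and
$\Mmin(\kappa_I)\bar\otimes\cl U\subseteq\cl W$.

\noindent Then $T\in\cl W$.
\end{proposition}
\begin{proof}
Let $\omega\in\cl W_\perp$, and write
$\omega(B)=((B\otimes 1)\xi,\eta)$ with $\xi\in L^2(X;K_1\otimes\ell^2)$
and $\eta\in L^2(Y;K_2\otimes\ell^2)$. Put $s=1+\|\xi(\cdot)\|$,
$t=1+\|\eta(\cdot)\|$ and $h=s\otimes t\in\Gamma$. The contractions
$Vf=f\xi/s$ and $Wg=g\eta/t$ intertwine the multiplication operators.
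Hence the operator $A=W^*(T\otimes 1)V\in\cl B(H_1,H_2)$ satisfies
$$\langle\phi_w(A),h\rangle=\omega(\tilde\phi_w(T))
\quad\text{for every Schur multiplier }w.$$
It suffices to show that $A=0$. Note that the functions $\chi_Qh$, where
$Q$ is a rectangle, span a dense subspace of $\Gamma$.

Suppose that $A\ne0$. Among the rectangles $R$ with $\phi_R(A)\ne0$, choose
one that is disjoint from as many of the sets $\kappa_i$ as possible, and
let $I$ consist of the remaining indices. By this choice, $\phi_R(A)$ is
supported on $\kappa_i$ for each $i\in I$, and hence on $\kappa_I$.

If (a) holds, then
$\langle\phi_R(A),\chi_Qh\rangle=\omega(\tilde\phi_Q\tilde\phi_R(T))=0$ for
all $Q$, which is impossible. Suppose that (b) holds. As $\kappa_I$ is
block determined, there are a sequence $(\delta_n)$ approaching $\kappa_I$
and a rectangle $Q$ such that
$$\omega(\tilde\phi_{\delta_n\cap Q}(\tilde\phi_R(T)))
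=\langle\phi_{\delta_n}(\phi_R(A)),\chi_Qh\rangle\not\to0 .$$
This contradicts Lemma \ref{l_key}.
\end{proof}

For bimodules of finite width, the next theorem gives Theorem 3.10 and
Corollary 4.21 of \cite{et2}.

\begin{theorem}\label{th_tensor}
Let $\cl B$ and $\cl B^i_j$, $i=1,\dots,r$, $j=1,\dots,l_i$, be
masa-bimodules with block determined supports, for instance finite
intersections of $\fI$-decomposable ones. Let
$\cl U,\cl U_1,\dots,\cl U_r\subseteq\cl B(K_1,K_2)$ be weak* closed
subspaces.

(i) For every masa-bimodule $\cl V$,
$$\cl F(\overline{\cl V+\cl B},\cl U)
=\overline{\cl F(\cl V,\cl U)+\cl B\bar\otimes\cl U}.$$
In particular, $\cl B$ has property $S_\sigma$, and so does
$\overline{\cl V+\cl B}$ whenever $\cl V$ has it.

(ii) With $\cl B^i=\cap_j\cl B^i_j$, we have
$$\bigcap_{j_1,\dots,j_r}
\overline{\cl B^1_{j_1}\bar\otimes\cl U_1+\cdots+\cl B^r_{j_r}\bar\otimes\cl U_r}
=\overline{\cl B^1\bar\otimes\cl U_1+\cdots+\cl B^r\bar\otimes\cl U_r}.$$
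\end{theorem}
\begin{proof}
In each part, let $\cl W$ be the right hand side. It is clearly contained
in the left hand side. We take $T$ in the latter and apply Proposition
\ref{p_loc}.

(i) We use the single set $\kappa_1$, the support of $\cl B$. For
$I=\{1\}$, condition (b) holds with the given space $\cl U$. If $R$ is
disjoint from $\kappa_1$, then $\phi_R$ maps $\overline{\cl V+\cl B}$ into
$\cl V$. Hence $\tilde\phi_R(T)\in\cl F(\cl V,\cl U)$, and (a) holds.

(ii) We use the supports $\kappa^i_j$ of all the $\cl B^i_j$. Let $I$ be a
set of pairs $(i,j)$, and let $R$ be disjoint from $\kappa^i_j$ for
$(i,j)\notin I$. Let $I_0$ be the set of those $i$ such that $(i,j)\in I$
for every $j$. For each $i\notin I_0$, choose $j_i$ with
$(i,j_i)\notin I$. Then $\tilde\phi_R$ annihilates
$\cl B^i_{j_i}\bar\otimes\cl U_i$, and therefore
$$\tilde\phi_R(T)\in\cl B(H_1,H_2)\bar\otimes\overline{\sum_{i\in I_0}\cl U_i}.$$
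Since $\Mmin(\kappa_I)\subseteq\cl B^i$ for $i\in I_0$, condition (b)
holds.
\end{proof}

\section{Operator synthesis and spectral synthesis}\label{s_syn}

We now apply Proposition \ref{p_loc} to unions and products, and then
record two consequences in Harmonic Analysis. Let $(X',\mu')$ and
$(Y',\nu')$ be standard probability spaces, $K_1=L^2(X',\mu')$ and
$K_2=L^2(Y',\nu')$. Let $\rho(x,y,x',y')=(x,x',y,y')$. We recall from
\cite[Section 5]{et2} that
\begin{equation}\label{eq_min}
\Mmin(\kappa)\bar\otimes\Mmin(\lambda)=\Mmin(\rho(\kappa\times\lambda))
\end{equation}
for $\omega$-closed sets $\kappa\subseteq X\times Y$ and
$\lambda\subseteq X'\times Y'$. For sets of finite width, part (i) below is
\cite[Corollary 4.2]{et1} and part (ii) is \cite[Theorem 5.9]{et2}.

\begin{theorem}\label{th_syn}
Let $\kappa_1,\dots,\kappa_r\subseteq X\times Y$ be block determined.

(i) The set $\kappa_1$ is operator synthetic, and so is
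$\kappa_1\cup\lambda$ for every operator synthetic set
$\lambda\subseteq X\times Y$.

(ii) Let $\lambda_1,\dots,\lambda_r\subseteq X'\times Y'$ be
$\omega$-closed sets such that $\cup_{i\in I}\lambda_i$ is operator
synthetic for every $I\subseteq\{1,\dots,r\}$. Then
$\rho(\cup_{i=1}^r\kappa_i\times\lambda_i)$ is operator synthetic.
\end{theorem}
\begin{proof}
(i) Let $T\in\Mmax(\kappa_1\cup\lambda)$. Apply Proposition \ref{p_loc}
with one-dimensional spaces $K_1$ and $K_2$, the single set $\kappa_1$ and
$\cl W=\Mmin(\kappa_1\cup\lambda)$. For $I=\{1\}$, condition (b) holds with
$\cl U=\bb C$. If $R$ is disjoint from $\kappa_1$, then
$\phi_R(T)\in\Mmax(\lambda)=\Mmin(\lambda)\subseteq\cl W$. Hence
$T\in\cl W$. The first assertion is the case $\lambda=\emptyset$.

(ii) Let $\kappa=\rho(\cup_i\kappa_i\times\lambda_i)$,
$\cl W=\Mmin(\kappa)$ and $T\in\Mmax(\kappa)$. Fix $I$ and a rectangle $R$
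disjoint from $\cup_{i\notin I}\kappa_i$. Put
$\lambda=\cup_{i\in I}\lambda_i$ and
$\cl U=\Mmax(\lambda)=\Mmin(\lambda)$. If $R'\subseteq X'\times Y'$ is a
rectangle disjoint from $\lambda$, then $\rho(R\times R')$ is disjoint from
$\kappa$, so that $(\id\otimes\phi_{R'})(\tilde\phi_R(T))=0$. Thus all
slices of $\tilde\phi_R(T)$ lie in $\cl U$, and
$\tilde\phi_R(T)\in\cl B(H_1,H_2)\bar\otimes\cl U$. As
$\rho(\kappa_I\times\lambda)\subseteq\kappa$, identity (\ref{eq_min}) shows
that (b) holds. Hence $T\in\cl W$.
\end{proof}

Let $G$ be a second countable locally compact group, equipped with a
probability measure equivalent to Haar measure. By \cite{lt}, a closed set
$E\subseteq G$ is a set of local spectral synthesis for the Fourier algebra
$A(G)$ if and only if $E^*=\{(s,t):st^{-1}\in E\}$ is operator synthetic.

\begin{corollary}
Let $G$ and $H$ be second countable locally compact groups. Let
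$E_1,\dots,E_r\subseteq G$ be closed sets, each a countable union of
relatively open subsets of cosets of closed subgroups. Let
$F_1,\dots,F_r\subseteq H$ be closed sets such that $\cup_{i\in I}F_i$ is a
set of local spectral synthesis for every $I\subseteq\{1,\dots,r\}$. Then
$\cup_{i=1}^rE_i\times F_i$ is a set of local spectral synthesis in
$G\times H$.
\end{corollary}
\begin{proof}
If $G_0$ is a closed subgroup and $g\in G$, then
$(gG_0)^*=\{(s,t):G_0g^{-1}s=G_0t\}$ is ternary, because the space of right
cosets of $G_0$ is standard. If $U$ is open, then $U^*$ is a countable
union of rectangles. By Proposition \ref{p_class}, each $E_i^*$ is block
determined, and Theorem \ref{th_syn} (ii) applies.
\end{proof}

Our last application does not refer to a measure.

\begin{corollary}
Let $X$ and $Y$ be compact metrisable spaces, and let $J$ be a closed ideal
with a bounded approximate identity in the Varopoulos algebra
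$C(X)\hat\otimes C(Y)$. Then the hull $E$ of $J$ is a set of spectral
synthesis. In particular, $J$ consists of all functions in the algebra that
vanish on $E$.
\end{corollary}
\begin{proof}
By separability, $J$ has a bounded sequential approximate identity $(e_n)$.
The functions $1-e_n$ form a bounded sequence of Schur multipliers
converging pointwise to $\chi_E$. By Theorems \ref{th_idem} and
\ref{th_main}, $E$ is operator synthetic with respect to every pair of
probability measures on $X$ and $Y$. A closed set with this property is a
set of spectral synthesis for $C(X)\hat\otimes C(Y)$
\cite[Theorem 6.1]{st}.
\end{proof}

\end{document}
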